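# A counting proof of the McLeman–Rasmussen class number formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLeman and Rasmussen showed that a weighted character sum attached to a 2-isogeny of elliptic curves computes the class number of $\mathbb Q(\sqrt{-p})$ up to a bounded error. Their proof evaluates the character with the Tate pairing. We give a proof, less than a page long, that never evaluates the character at any point. It counts the roots of three quadratic equations instead.

## 1. The theorem

Fix integers $a,b$ with $b(a^2-4b)\ne0$, and consider the elliptic curves

$$E_1: y^2=x^3+ax^2+bx,\qquad E_2: y^2=x^3-2ax^2+(a^2-4b)x.$$

Let $\tau:E_1\to E_2$ be the standard isogeny with kernel $\{\infty,(0,0)\}$ [Si, III.4.5]:

$$\tau(x,y)=\left(\frac{y^2}{x^2},\ \frac{y(b-x^2)}{x^2}\right).$$

Call a prime $p>3$ *good* if these equations have good reduction at $p$, that is, if $p\nmid b(a^2-4b)$. For a good prime $p$ we use the following notation.

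- $\lambda(n)=\left(\frac np\right)$ is the Legendre symbol, with $\lambda(0)=0$.
- $\{u\}$ is the integer in $[0,p)$ representing $u\in\mathbb F_p$.
- $h_p^*$ is the class number of $\mathbb Q(\sqrt{-p})$ if $p\equiv3\pmod4$, and is $0$ otherwise.
- For $P\in E_2(\mathbb F_p)$, we set $\chi(P)=1$ if $P\in\tau(E_1(\mathbb F_p))$, and $\chi(P)=-1$ otherwise.

Put

$$S(p)=\sum_{\substack{P\in E_2(\mathbb F_p)\\P\ne\infty}}\{x(P)-a\}\,\chi(P),\qquad R(p)=-\frac{S(p)}p-h_p^*,$$

$$\delta=\frac{1+\lambda(-b)}2,\qquad L=\sum_{0\le n<a}\lambda(n)-\sum_{a\le n<0}\lambda(n).$$

At least one of the two sums in $L$ is empty, and together they have $|a|$ terms.

**Theorem** (McLeman–Rasmussen [MR, Proposition 8 and Theorem 9]). *For every good prime $p$ we have $R(p)=\delta-L$. Moreover:*

**(a)** *$S(p)$ is divisible by $p$.*

**(b)** *$|R(p)|\le|a|+1$.*

**(c)** *Suppose that $R(p_0)=0$ for one good prime $p_0>|a|$, and let $N=4|b|\cdot|a|!$. Then $-S(p)/p=h_p^*$ for every good prime $p\equiv p_0\pmod N$. These primes have density $1/\varphi(N)>0$.*

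Parts (a)–(c) are the Main Theorem of [MR], with explicit constants. Part (c) corrects two slips in the arXiv text, as explained in §3.

### Previous work

The proof in [MR] is the only proof of the full theorem that I know. It sets up the Tate pairing of $\tau$ and uses bilinearity and non-degeneracy to express $\chi(P)$ as a Legendre symbol, with a separate argument at $P=(0,0)$. This splits $S(p)$ into two sums. One is evaluated by a reflection and a point count on a projective conic. The other is reduced to Dirichlet's formula by cutting the range of summation. The error is then bounded separately for $a>0$, $a=0$ and $a<0$.

The pairing could be replaced by the classical description of the image of $\tau$ [ST, §III.5]. That route still has to construct preimages and treat $(0,0)$ separately, and it leaves the rest of the proof unchanged.

Moody and Rasmussen [MoR] treat cyclic isogenies of higher degree using Vélu's formulas. They evaluate the sums only in characteristic $p$, which does not give (b) or (c). McLeman and Moody [MM] prove a class number formula for a family of 3-isogenies, again with the Tate pairing.

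### What is new

The contribution is the proof. It starts from the observation that $1+\chi(P)$ is the number of rational preimages of $P$. The sum of $\chi$ along a vertical line is therefore a difference of two point counts, and both can be read off from the equations.

This gives the same two sums as in [MR], with no pairing, divisors, dual isogeny, description of the image, or exceptional points. One of the counts is then reused in place of the conic. A one-step recurrence handles all integers $a$ at once.

Besides the fact that $\tau$ is a homomorphism with the stated kernel, we quote three classical results. All are in [Da], and the proof in [MR] needs them too.

1. *Dirichlet's class number formula:* $\sum_{x=0}^{p-1}x\lambda(x)=-p\,h_p^*$ for primes $p>3$.
2. *Quadratic reciprocity:* for a fixed integer $n\neq0$ and odd primes $p$, the symbol $\left(\frac np\right)$ depends only on $p \bmod 4|n|$.
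3. *Dirichlet's theorem on primes:* the primes in an invertible residue class modulo $N$ have density $1/\varphi(N)$.

None of these is used in Steps 1–3 below, which evaluate $S(p)$. The last two are needed only for (c).

## 2. Proof

Recall that a quadratic equation over $\mathbb F_p$ with discriminant $d$ has exactly $1+\lambda(d)$ distinct roots in $\mathbb F_p$, including when $d=0$.

**Step 1: count along a vertical line.** Fix $u\in\mathbb F_p$, and put $\alpha=\lambda(u+a)$ and $\beta=\lambda(u^2-4b)$.

The points of $E_2(\mathbb F_p)$ with $x=u+a$ are given by $y^2=(u+a)(u^2-4b)$, so there are $1+\alpha\beta$ of them.

A point $(t,y)\in E_1(\mathbb F_p)$ outside the kernel has $t\neq0$, and its image has $x$-coordinate $y^2/t^2=t+a+b/t$. So the preimages of our points are the solutions of

$$t+b/t=u,\qquad y^2=t^2(u+a).$$

Since $b\neq0$ in $\mathbb F_p$, the first equation is equivalent to $t^2-ut+b=0$ and has $1+\beta$ solutions $t$. For each of them, the second has $1+\alpha$ solutions $y$.

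The homomorphism $\tau:E_1(\mathbb F_p)\to E_2(\mathbb F_p)$ has a kernel of order 2, so $\chi(P)$ is the number of preimages of $P$ minus one. Hence

$$\sum_{x(P)=u+a}\chi(P)=(1+\alpha)(1+\beta)-(1+\alpha\beta)=\alpha+\beta.$$

Multiplying by $\{u\}$ and summing over $u\in\mathbb F_p$ gives

$$S(p)=\sum_u\{u\}\lambda(u+a)+\sum_u\{u\}\lambda(u^2-4b).\tag{1}$$

**Step 2: pair $t$ with $-t$.** We have just seen that $t+b/t$ takes the value $u$ exactly $1+\lambda(u^2-4b)$ times. So the second sum in (1) equals

$$\sum_{t\in\mathbb F_p^\times}\bigl(\{t+b/t\}-\{t\}\bigr).$$

For $v\ne0$ we have $\{v\}+\{-v\}=p$. Thus a pair $\pm t$ contributes $0$ unless $t^2=-b$, in which case it contributes $-p$. The total is $-p\delta$.

**Step 3: shift $a$ to $0$.** The first sum in (1) is $D(a)$, where

$$D(n)=\sum_{x\in\mathbb F_p}\{x-n\}\lambda(x)\qquad(n\in\mathbb Z).$$

Replacing $n$ by $n+1$ lowers each weight by $1$, except that the weight at $x=n$ rises by $p-1$. Since $\sum_x\lambda(x)=0$, we get $D(n+1)-D(n)=p\lambda(n)$. Telescoping gives $D(a)=D(0)+pL$, and therefore

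$$S(p)=\sum_{x=0}^{p-1}x\lambda(x)+p(L-\delta).\tag{2}$$

**Conclusion.** By Dirichlet's class number formula, (2) says that $R(p)=\delta-L$. This is an integer of absolute value at most $|a|+1$, which proves (a) and (b).

Every nonzero integer $n$ whose symbol occurs in $\delta-L$ satisfies $4n\mid N$. By reciprocity, $R(p)$ depends only on $p\bmod N$. A good prime $p_0>|a|$ does not divide $N$, and all but finitely many primes are good. Dirichlet's theorem on primes now gives (c). $\blacksquare$

## 3. Remarks

**Sources of the ideas.** The identity in Step 1 is the familiar relation between the point counts of a biquadratic cover and its three quadratic subcovers. Here $E_1$ is obtained from the $u$-line by adjoining $\sqrt{u+a}$ and $\sqrt{u^2-4b}$, and $E_2$ by adjoining their product. The substitution $u=t+b/t$ in Legendre symbol sums goes back to Jacobsthal; see [W1, W2]. The sign symmetry in Step 2 is also used in [MR, Lemma 7].

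**The statement of (c).** The arXiv text of [MR] prints the conclusion of (c) as $S(p)=h_p^*$. Its proof and examples show that $-S(p)/p=h_p^*$ is meant. The printed equality fails for $(a,b)=(0,1)$. There $R(7)=0$, but $S(p)=-p(h_p^*+\delta)$ is negative for every good $p$.

The modulus suggested in that proof also omits $b$, which is needed. For $(a,b)=(3,-5)$ the suggested modulus is $8$, yet $R(13)=0$ and $R(61)=1$.

## 4. The same count in degree three

This section is not needed for the theorem. It shows that counting preimages also removes the Tate pairing from the main result of [MM].

Let $p\equiv1\pmod3$. For $z\in\mathbb F_p^\times$, consider the 3-isogeny from $y^2=x^3+z^2$ to $C_z:y^2=x^3-27z^2$ used in [MM]. Its kernel is $\{\infty,(0,\pm z)\}$, and its first coordinate is $(y^2+3z^2)/x^2$. Let $\chi_z$ be its cokernel character, a character of $C_z(\mathbb F_p)$ of order 3 whose kernel is the image of the rational points.

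**Theorem** (McLeman–Moody).

$$\frac1p\sum_{z\in\mathbb F_p^\times}\ \sum_{\substack{P\in C_z(\mathbb F_p)\\P\neq\infty}}\{x(P)\}\chi_z(P)=h_p^*-\frac{p-1}2.$$

*Proof.* Fix $u\in\mathbb F_p^\times$ and put $m=1+\lambda(u)$. Since $-3$ is a square modulo $p$, the form $s^2+3w^2$ is a product of two independent linear forms. It therefore takes each nonzero value $p-1$ times.

The pairs $(z,P)$ with $x(P)=u$ correspond to the solutions of $y^2+3(3z)^2=u^3$ with $z\ne0$. There are $p-1-m$ of them.

Their preimages $(x,y,z)$ have $x\neq0$, so write $y=sx$ and $z=wx$. The conditions become

$$x=s^2-w^2,\qquad s^2+3w^2=u,\qquad w\notin\{0,s,-s\}.$$

The three excluded cases are disjoint, and each removes $m$ solutions. This leaves $p-1-3m$ preimages.

A point $P$ has $1+\chi_z(P)+\chi_z(-P)$ rational preimages, and $x(-P)=x(P)$. Subtracting the two counts gives

$$2\sum_z\sum_{x(P)=u}\chi_z(P)=-2m=-2\bigl(1+\lambda(u)\bigr).$$

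Multiply by $\{u\}/(2p)$, sum over $u$, and apply Dirichlet's class number formula. $\blacksquare$
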